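\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\hD}{\widehat{\mathscr{D}}}
\newcommand{\Dmax}{D_{\mathrm{max}}}
\newcommand{\hDmax}{\widehat{D}_{\mathrm{max}}}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}[2]{\langle #1,#2\rangle}

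\begin{document}
\title[Nonlocal Dirichlet conditions on arbitrary open sets]{Diffusion with nonlocal Dirichlet boundary conditions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a second order operator $\cA$ in non-divergence form on an arbitrary open set $\Omega\subset\R^d$, with the boundary condition
\[
u(z)=\int_{\cl}u(x)\,\mu(z,dx)\quad\text{for }z\in\bd .
\]
The sub-probability measures $\mu(z)$ may charge the boundary and need only depend measurably on $z$. Nothing is assumed about the coefficients near $\bd$ or near infinity. If boundary values are taken along the paths of the diffusion, then a realization of $\cA$ always generates a strong Feller semigroup on $L^\infty(\Omega)$, and we determine its asymptotic behavior. We give three conditions under which the boundary condition holds classically. On bounded sets, they are necessary and sufficient for the classical solvability of the elliptic problem. Under these conditions we also characterize uniqueness and ergodicity by Lyapunov functions.
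\end{abstract}

\maketitle

\section{Introduction}

A diffusion process in a region is described by a differential operator, which governs the motion in the interior, and by a boundary condition. Among the boundary conditions found by Feller \cite{fe54} is that of the \emph{instantaneous return process}, in which a particle arriving at the boundary is restarted at once at a random position. In this article we ask how much regularity is needed for the semigroup theory of such processes.

Let $\Omega\subset\R^d$ be open. We consider the operator
\[
\cA u\coloneqq\sum_{i,j=1}^d a_{ij}D_iD_ju+\sum_{j=1}^d b_jD_ju
\]
together with the boundary condition
\begin{equation}\label{eq.bc}
u(z)=Mu(z)\coloneqq\int_{\cl}u(x)\,\mu(z,dx)\quad\text{for }z\in\bd .
\end{equation}
The measure $\mu(z)=\mu(z,\cdot)$ is the distribution of the new position of a particle that has arrived at $z$.

On bounded domains, this problem was treated probabilistically in \cite{gk02,bap09} and analytically in \cite{gs01,gur,akk16}. Galakhov and Skubachevski\u{\i} \cite{gs01} admit measures that charge a smooth boundary, and Gurevich \cite{gur} admits certain discontinuities of $\mu$ in the plane. The result closest to ours is due to Kunze \cite[Theorem 1.3]{ku}, who combined \cite{akk16} with the approximation scheme of \cite{mpw02} to obtain a semigroup on $L^\infty(\Omega)$ for unbounded $\Omega$. He assumes that $\Omega$ is Dirichlet regular, that the coefficients are locally bounded and elliptic up to the boundary, that a Dini condition or an exterior cone condition holds, and that $\mu$ is a weakly continuous family of probability measures on $\Omega$. He obtains the strong Feller property if the semigroup is Markovian, and convergence as $t\to\infty$ if the kernel of the generator consists of the constants and an invariant probability measure exists. In his setting, the first of these two restrictions can be lifted by the later result \cite[Theorem 4.3]{bdgk}. An abstract criterion for convergence on all bounded functions is given in \cite[Theorem 4.1]{ggk}.
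\smallskip

We remove all of the assumptions just listed that concern the boundary, and we describe the asymptotic behavior without any assumption on the generator. To do so, we do not approximate $\Omega$ by bounded sets. We piece the semigroup together from the diffusion killed on leaving $\Omega$, in the manner of \cite{inw66}, and obtain its properties from interior estimates. Continuity at the boundary then becomes a separate question.

Our standing assumptions are the following.

\begin{hyp}\label{h.coeff}
The set $\varnothing\neq\Omega\subset\R^d$ is open. The matrix $(a_{ij})$ is continuous on $\Omega$, and it is real, symmetric and positive definite at each point of $\Omega$. The $b_j\in L^\infty_\loc(\Omega)$ are real valued.
\end{hyp}

\begin{hyp}\label{h.mu}
Each $\mu(z)$, $z\in\bd$, is a positive Borel measure on $\cl$ of mass at most one, and $z\mapsto\mu(z,A)$ is Borel measurable for every Borel set $A$.
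\end{hyp}

All functions are real valued. We write $B_b$ for bounded Borel functions, $\cM$ for finite signed measures with the total variation norm, $\ap{f}{\nu}=\int f\,d\nu$ and $B_r=B_r(0)$. As in \cite{akk16,ku}, we put $W(\Omega)\coloneqq\bigcap_{1<p<\infty}W^{2,p}_\loc(\Omega)$ and
\[
\cD\coloneqq\{u\in C_b(\cl)\cap W(\Omega):\cA u\in L^\infty(\Omega)\},\qquad
\Dmax\coloneqq\{u\in\cD: u=Mu\text{ on }\bd\}.
\]
In the present generality $\Dmax$ is too small, already for $\mu=0$. We therefore interpret boundary values as in the stochastic Dirichlet problem. Let $X$ be the diffusion in $\Omega$ associated with $\cA$, let $\zeta$ be its lifetime, and let $\Gamma$ be the event that $\zeta<\infty$ and that $X_{\zeta-}=\lim_{t\uparrow\zeta}X_t$ exists in $\bd$. We denote by $\hD$ the space of all $u\in B_b(\cl)$ such that $u|_\Omega$ is a continuous function in $W(\Omega)$, $\cA u\in L^\infty(\Omega)$, and
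\[
\lim_{t\uparrow\zeta}u(X_t)=u(X_{\zeta-})\quad\text{$\PP_x$-almost surely on $\Gamma$, for every }x\in\Omega .
\]
Clearly $\cD\subset\hD$. We set $\hDmax\coloneqq\{u\in\hD:u=Mu\text{ on }\bd\}$.

Following \cite{ku}, a \emph{$*$-semigroup} on $L^\infty(\Omega)$ is a semigroup of adjoint operators with weak$^*$-measurable orbits. Its generator is the operator whose resolvent is its Laplace transform. Our main result reads as follows.

\begin{thm}\label{t.m1}
Assume Hypotheses \ref{h.coeff} and \ref{h.mu}. There is a subspace $D(A_\mu)$ of $\hDmax$, whose elements are determined by their restrictions to $\Omega$, such that the operator $A_\mu\coloneqq\cA|_{D(A_\mu)}$ on $L^\infty(\Omega)$ has the following properties.
\begin{enumerate}[(a)]
\item Every $\lambda>0$ belongs to $\rho(A_\mu)$, and $\lambda R(\lambda,A_\mu)$ is a positive contraction.
\item For $f\geq0$, the function $R(\lambda,A_\mu)f$ is the least nonnegative $u\in\hDmax$ with $\lambda u-\cA u=f$.
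\item $A_\mu$ generates a positive, contractive $*$-semigroup $T_\mu$. We have $T_\mu(t)f(x)=\ap{f}{p_t(x)}$ with absolutely continuous sub-probability measures $p_t(x)$ on $\Omega$, defined for $t>0$ and $x\in\cl$. The map $(t,x)\mapsto p_t(x)\in\cM(\Omega)$ is locally H\"older continuous on $(0,\infty)\times\Omega$. In particular, $T_\mu$ is strongly Feller on $\Omega$.
\item Let all $\mu(z)$ be probability measures. Then $D(A_\mu)=\hDmax$ if and only if $\one_{\cl}\in D(A_\mu)$, if and only if $T_\mu(t)\one=\one$ on $\cl$ for all $t>0$.
\item There is an at most countable, possibly empty, family of invariant probability measures $\pi_k$ of which every invariant probability measure is a countable convex combination. Each $\pi_k$ is equivalent to Lebesgue measure on a union $E_k$ of components of $\Omega$, and the $E_k$ are disjoint. There are $0\leq h_k\in\ker A_\mu$ with $h_k=1$ on $E_k$ and $\sum_kh_k\leq1$ such that, with
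\[
E\coloneqq\bigcup_kE_k,\qquad Pf\coloneqq\sum_k\ap{f}{\pi_k}h_k,
\]
we have for every compact $K\subset\Omega$ and every $\nu\in\cM(\cl)$
\begin{equation}\label{eq.conv}
\lim_{t\to\infty}\big|T_\mu'(t)\nu-P'\nu\big|(E\cup K)=0 .
\end{equation}
If $f\in L^\infty(\Omega)$ vanishes outside $E\cup K$, then $T_\mu(t)f\to Pf$ locally uniformly in $\Omega$. If $T_\mu(t)\one\to P\one$ pointwise, then $E\cup K$ may be replaced by $\Omega$ in both statements. Otherwise there is an $f\in L^\infty(\Omega)$ for which $T_\mu(t)f$ does not converge pointwise.
\item Let $\Omega$ be connected. Then either $T_\mu(t)\one_K\to0$ for all compact $K\subset\Omega$, or there is a unique invariant probability measure $\pi$. In the second case, $\ker A_\mu$ consists of the constants in $L^\infty(\Omega)$, and $T_\mu(t)f\to\ap{f}{\pi}$ locally uniformly in $\Omega$ for all $f\in L^\infty(\Omega)$.
\end{enumerate}
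\end{thm}

Here $T_\mu'(t)$ and $P'$ are the adjoint operators on measures. We next ask when \eqref{eq.bc} holds classically. For $z\in\bd$ and $\eps>0$, put
\[
\Gamma_\eps(z)\coloneqq\Gamma\cap\Big\{\zeta\leq\eps,\ \sup_{t<\zeta}|X_t-z|<\eps\Big\},\qquad
N\varphi(z)\coloneqq\int_{\bd}\varphi\,d\mu(z).
\]
The three relevant conditions are:
\begin{enumerate}
\item[(R)] Every $z\in\bd$ is \emph{regular}, that is, $\PP_x(\Gamma_\eps(z))\to1$ as $\Omega\ni x\to z$, for every $\eps>0$.
\item[(C)] The map $z\mapsto\mu(z)$ is $\sigma(\cM(\cl),C_b(\cl))$-continuous.
\item[(N)] $N^n\one\to0$ pointwise on $\bd$.
\end{enumerate}
Condition (N) says that the particle does not jump along the boundary forever. All three conditions hold under the hypotheses of \cite{ku}, see Remark \ref{r.kunze}.

By a \emph{Lyapunov function} we mean a lower semicontinuous $V:\cl\to[0,\infty]$ such that $V|_\Omega$ is a continuous function in $W(\Omega)$, $V(x)\to\infty$ as $|x|\to\infty$, and $MV\leq V$ on $\bd$. Conditions at infinity are void if $\Omega$ is bounded.

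\begin{thm}\label{t.m2}
Assume Hypotheses \ref{h.coeff} and \ref{h.mu}, as well as {\upshape(R), (C)} and {\upshape(N)}.
\begin{enumerate}[(a)]
\item We have $\hDmax=\Dmax$. For $f\in L^\infty(\Omega)$, the function $(t,x)\mapsto T_\mu(t)f(x)$ is continuous on $(0,\infty)\times\cl$ and satisfies \eqref{eq.bc}. In Theorem \ref{t.m1}(e) and (f), $K$ may be any compact subset of $\cl$, and the convergence of $T_\mu(t)f$ is locally uniform on $\cl$.
\item Let $\lambda>0$. Then $D(A_\mu)=\Dmax$ if and only if there is a Lyapunov function with $\cA V\leq\lambda V$. In that case we may take $V\in C(\cl)$.
\item Let $\Omega$ be connected and let all $\mu(z)$ be probability measures. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an invariant probability measure.
\item There is a Lyapunov function with $\cA V\leq C\one_K-1$ for some constant $C\geq0$ and some compact $K\subset\cl$.
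\item There is a Lyapunov function such that $\cA V$ is bounded above and tends to $-\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

Our last theorem shows that the three conditions are also necessary. It concerns the problem
\begin{equation}\label{eq.ell}
\lambda u-\cA u=f\ \text{ in }\Omega,\qquad u-Mu=g\ \text{ on }\bd
\end{equation}
and the following two properties. The first is conclusion (a) of \cite[Theorem 1.3]{ku}.
\begin{enumerate}
\item[(W1)] There is a subspace $D\subset\Dmax$ which $\lambda-\cA$ maps bijectively onto $L^\infty(\Omega)$ for every $\lambda>0$, with a positive inverse of norm at most $1/\lambda$.
\item[(W2)] Every $g\in C_c(\bd)$ is of the form $u-Mu$ with $u\in\cD$.
\end{enumerate}

\begin{thm}\label{t.m3}
Assume Hypotheses \ref{h.coeff} and \ref{h.mu}.
\begin{enumerate}[(a)]
\item Let $\Omega$ be bounded and $\lambda>0$. Then \eqref{eq.ell} has a solution $u\in\cD$ for all $f\in L^\infty(\Omega)$ and $g\in C(\bd)$ if and only if {\upshape(R), (C)} and {\upshape(N)} hold.
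\item Let $\Omega$ be arbitrary. Assume {\upshape(N)}, and that $\{\mu(z):z\in K\}$ is tight on $\cl$ for every compact $K\subset\bd$. Then {\upshape(W1)} and {\upshape(W2)} both hold if and only if {\upshape(R)} and {\upshape(C)} both hold.
\item Let the coefficients be bounded on bounded subsets of $\Omega$. Then {\upshape(W1)} and {\upshape(N)} imply {\upshape(R)}. If, in addition, the $\mu(z)$ are carried by $\Omega$ and the families in (b) are tight on $\Omega$, then {\upshape(W1)} holds if and only if {\upshape(R)} and {\upshape(C)} both hold.
\end{enumerate}
\end{thm}

For $\mu=0$, part (a) identifies (R) on bounded sets with the solvability of the Dirichlet problem for $\cA$. In \cite{akk16} it is suggested, on the evidence of the case $\mu=0$, that regularity of the boundary cannot be dispensed with. Part (c) confirms this for every $\mu$ that satisfies (N), with regularity understood relative to $\cA$. Note that for unbounded $\Omega$ our characterization has side conditions, namely (N) and tightness. We do not characterize classical solvability without them.

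Several of our tools are borrowed. The series for the resolvent in Section \ref{s.sg} is the formula used for bounded sets in \cite{akk16}. A decomposition into convergent and sweeping parts as in Theorem \ref{t.m1}(e) was proved for abstract substochastic semigroups on $L^1$ by Pich\'or and Rudnicki \cite{pr16}; we give a direct proof by Nummelin's splitting \cite{nu78}. The relaxed limits in Section \ref{s.cont} come from \cite{bp87}. Sufficient Lyapunov conditions for our problem are given in \cite[Corollary 6.6 and Theorem 8.3]{ku}. Our converses are modeled on those known for manifolds \cite{mv13} and for Markov chains \cite{mt93}.
\smallskip

The plan of the article is as follows. Section \ref{s.prelim} collects facts about the diffusion $X$. Parts (a)--(d) of Theorem \ref{t.m1} are proved in Section \ref{s.sg}, and parts (e) and (f) in Section \ref{s.asympt}. Theorem \ref{t.m2}(a) is proved in Section \ref{s.cont}, Theorem \ref{t.m3} in Section \ref{s.ell}, and the rest of Theorem \ref{t.m2} in Section \ref{s.lyap}. Section \ref{s.ex} contains examples.

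\section{The diffusion up to its lifetime}\label{s.prelim}

Hypotheses \ref{h.coeff} and \ref{h.mu} are in force from now on. We fix locally bounded Borel versions of the $b_j$ and open sets $U_n\Subset U_{n+1}$ with union $\Omega$. The exit time from $U_n$ is denoted by $\tau_n$, and $\zeta=\lim\tau_n$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] For each $x\in\Omega$, the martingale problem for $\cA$ has a unique solution $\PP_x$ up to time $\zeta$. The paths are continuous on $[0,\zeta)$, we have $\tau_n<\zeta$ almost surely, and the family $(\PP_x)$ is Borel measurable and strong Markov. See \cite[Theorem 7.2.1 and Section 10.1]{sv79} and \cite[Section 1.13]{pi95}.
\item[(F2)] The process $X$ spends no time in a Lebesgue null set. For $u\in W(\Omega)$ and $\lambda\geq0$, the process
\begin{equation}\label{eq.mart}
e^{-\lambda t}u(X_t)+\int_0^te^{-\lambda s}(\lambda u-\cA u)(X_s)\,ds,
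\end{equation}
stopped at $\tau_n$, is a continuous martingale. See \cite[Sections 2.2 and 2.10]{kr80}.
\item[(F3)] For $u\in W(\Omega)$ and $1<p<\infty$, the norm of $u$ in $W^{2,p}(U_n)$ is bounded by a constant times the norms of $u$ and $\cA u$ in $L^\infty(U_{n+1})$. Hence, if $u_k$ and $\cA u_k$ are locally bounded uniformly in $k$, a subsequence of $(u_k)$ converges locally uniformly and weakly in every $W^{2,p}_\loc(\Omega)$. On a ball $B\Subset\Omega$, the Dirichlet problem for $\lambda-\cA$ with bounded right-hand side and continuous boundary data has a solution in $C(\overline B)\cap W(B)$. See \cite[Theorem 9.11, Lemma 9.16 and Corollary 9.18]{gt}.
\item[(F4)] Let $u$ be a bounded, continuous solution of $\partial_tu=\cA u$ in $W^{1,2}_{d+1,\loc}((0,\infty)\times\Omega)$. On each compact set, a H\"older norm of $u$ is bounded by $C\|u\|_\infty$. If $u\geq0$, $0<s<t$ and $K$ is a compact subset of one component of $\Omega$, then $\sup_Ku(s,\cdot)\leq C\inf_Ku(t,\cdot)$. The constants and the H\"older exponent do not depend on $u$. See \cite{ks80}.
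\end{enumerate}

For $\lambda>0$, $f\in L^\infty(\Omega)$, $\varphi\in B_b(\bd)$ and $x\in\Omega$, put
\[
G_\lambda f(x)\coloneqq\EE_x\int_0^\zeta e^{-\lambda t}f(X_t)\,dt,\qquad
H_\lambda\varphi(x)\coloneqq\EE_x\big[e^{-\lambda\zeta}\varphi(X_{\zeta-});\Gamma\big].
\]
On $\bd$ we set $G_\lambda f\coloneqq0$ and $H_\lambda\varphi\coloneqq\varphi$. Here and below, an operator is applied to a function on a larger set by first restricting that function. We have $\lambda G_\lambda\one+H_\lambda\one\leq1$, and $H_\lambda\one<1$ in $\Omega$.

\begin{lem}\label{l.rep}
Let $\lambda>0$.
\begin{enumerate}[(a)]
\item Suppose that $u\in W(\Omega)$ and $f\coloneqq\lambda u-\cA u$ are bounded. Then $\ell\coloneqq\lim_{t\uparrow\zeta}u(X_t)$ exists almost surely on $\{\zeta<\infty\}$, and
\[
u(x)=G_\lambda f(x)+\EE_x\big[e^{-\lambda\zeta}\ell;\zeta<\infty\big]\quad\text{for }x\in\Omega .
\]
In particular, $u\geq G_\lambda f+H_\lambda u$ if $0\leq u\in\hD$.
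\item For $f\in L^\infty(\Omega)$ and $\varphi\in B_b(\bd)$, the function $u\coloneqq G_\lambda f+H_\lambda\varphi$ belongs to $\hD$ and satisfies $\lambda u-\cA u=f$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The process \eqref{eq.mart} is a bounded, continuous local martingale on $[0,\zeta)$. It therefore converges as $t\uparrow\zeta$, and the limit has expectation $u(x)$.

(b) We have $u(x)=\EE_xZ$ with $Z\coloneqq\int_0^\zeta e^{-\lambda t}f(X_t)\,dt+e^{-\lambda\zeta}\varphi(X_{\zeta-})\one_\Gamma$. Let $\tau$ be the exit time from a ball $B\Subset\Omega$. By the strong Markov property, we have for $x\in B$
\[
u(x)=\EE_x\Big[\int_0^\tau e^{-\lambda t}f(X_t)\,dt+e^{-\lambda\tau}\psi(X_\tau)\Big],\qquad\psi\coloneqq u|_{\partial B}.
\]
For continuous $\psi$, the right-hand side is the solution of the Dirichlet problem, by (F2) and (F3). So it lies in $W(B)$ and solves the equation. By (F3), the class of $\psi$ with this property is closed under bounded pointwise limits, so it contains $B_b(\partial B)$. Thus $u\in W(\Omega)$ and $\lambda u-\cA u=f$.

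The value of \eqref{eq.mart} at time $\tau_n$ is the conditional expectation of $Z$ given the path up to $\tau_n$. It converges to $Z$ almost surely, since $Z$ is determined by the path on $[0,\zeta)$. Hence the limit $\ell$ from (a) equals $\varphi(X_{\zeta-})$ on $\Gamma$.
\end{proof}

Since $\zeta>0$ and the paths are continuous, part (a) has the following consequence. Let $f\in C_b(\Omega)$, and let $u_\lambda\in W(\Omega)$ satisfy $(\lambda-\cA)u_\lambda=\lambda f$ and $|u_\lambda|\leq\|f\|_\infty$. Then
\begin{equation}\label{eq.approx}
u_\lambda\to f\quad\text{pointwise in $\Omega$ as }\lambda\to\infty .
\end{equation}

We also need an estimate for short times. Let $y\in\cl$, and let $\sigma$ be the first time before $\zeta$ at which $X$ leaves $B_r(y)$, with $\sigma=\infty$ if there is none. Suppose that $q\in W(\Omega)$ satisfies $\big|q-|\cdot-y|^2\big|\leq\delta$ and $|\cA q|\leq C$ on $\Omega\cap\overline B_r(y)$. Stopping \eqref{eq.mart}, with $u=q$ and $\lambda=0$, at $\sigma\wedge s\wedge\tau_n$ and letting $n\to\infty$, we obtain
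\begin{equation}\label{eq.short}
\PP_x(\sigma\leq s)\leq r^{-2}\big(|x-y|^2+2\delta+Cs\big)\quad\text{for }x\in\Omega\cap B_r(y).
\end{equation}

\begin{lem}\label{l.bdry}
\begin{enumerate}[(a)]
\item Let $z\in\bd$, and let $u\in\hD$ satisfy $|u|\leq C$ on $\cl$ and $|\cA u|\leq C$ on $\Omega\cap B_\eps(z)$. Then
\[
u(x)\leq\sup_{\bd\cap B_\eps(z)}u+C\eps+2C\big(1-\PP_x(\Gamma_\eps(z))\big)\quad\text{for }x\in\Omega\cap B_\eps(z).
\]
\item Assume {\upshape(R)} and let $\chi\in C_b(\cl)$. Then $\lambda G_\lambda\chi+H_\lambda\chi\to\chi$ locally uniformly on $\cl$ as $\lambda\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\sigma$ be the exit time from $B_\eps(z)$. By (F2), $u(x)\leq\EE_xu(X_{\eps\wedge\sigma\wedge\tau_n})+C\eps$. On $\Gamma_\eps(z)$ the integrand converges to $u(X_{\zeta-})$, where $X_{\zeta-}\in\bd\cap B_\eps(z)$. Elsewhere it is at most $C$.

(b) Let $x_k\to y$ in $\cl$ and $\lambda_k\to\infty$. We may assume that $x_k\in\Omega$. The value in question is the $\PP_{x_k}$-expectation of
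\[
Y_k\coloneqq\int_0^\zeta\lambda_ke^{-\lambda_kt}\chi(X_t)\,dt+e^{-\lambda_k\zeta}\chi(X_{\zeta-})\one_\Gamma .
\]
If $y\in\bd$, then on $\Gamma_\eps(y)$ the variable $Y_k$ is an average of values of $\chi$ on $B_\eps(y)$. So (R) gives $\EE_{x_k}Y_k\to\chi(y)$. If $y\in\Omega$, take $B_r(y)\Subset\Omega$. On $\{\sigma>s\}$, the difference $|Y_k-\chi(y)|$ is at most the oscillation of $\chi$ on $B_r(y)$ plus $2\|\chi\|_\infty e^{-\lambda_ks}$. Now use \eqref{eq.short} with $q=|\cdot-y|^2$, and let $k\to\infty$, then $s\to0$, then $r\to0$.
\end{proof}

\section{The semigroup}\label{s.sg}

We first sum over the jumps along the boundary. For $f\in B_b(\Omega)$, put $M_\Omega f(z)\coloneqq\int_\Omega f\,d\mu(z)$ and
\[
Jf\coloneqq f\ \text{ in }\Omega,\qquad Jf\coloneqq\sum_{k=0}^\infty N^kM_\Omega f\ \text{ on }\bd .
\]
Since $M_\Omega\one\leq\one-N\one$, the operator $J$ is given by a sub-Markovian kernel from $\cl$ to $\Omega$, and $Jf$ satisfies \eqref{eq.bc}. For $u\in B_b(\cl)$ and $g\coloneqq u-Mu$, telescoping gives
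\begin{equation}\label{eq.tele}
\sum_{k<n}N^kg=u-N^nu-\sum_{k<n}N^kM_\Omega u\quad\text{on }\bd .
\end{equation}
Thus a nonnegative solution $u$ of \eqref{eq.bc} satisfies $u\geq Ju$. Under (N), every bounded solution satisfies $u=Ju$.

For $t\geq0$, $x\in\Omega$ and $f\in B_b(\Omega)$, define
\[
T_0(t)f(x)\coloneqq\EE_x[f(X_t);t<\zeta],\qquad
T_{n+1}(t)f(x)\coloneqq\EE_x\big[(JT_n(t-\zeta)f)(X_{\zeta-});\Gamma,\ \zeta\leq t\big].
\]
These are positive kernel operators, jointly measurable in $(t,x)$. By induction on $m$, we have $\sum_{n\leq m}T_n(t)\one\leq1$. Hence
\[
T_\mu(t)\coloneqq J\sum_{n=0}^\infty T_n(t)
\]
is given by sub-probability measures $p_t(x)$ on $\Omega$, for $x\in\cl$.

\begin{lem}\label{l.sg}
The family $T_\mu$ satisfies the semigroup law. Its Laplace transform is
\begin{equation}\label{eq.res}
R(\lambda)=J\sum_{n=0}^\infty(H_\lambda J)^nG_\lambda .
\end{equation}
For $f\in B_b(\Omega)$, we have $R(\lambda)f\in\hDmax$ and $(\lambda-\cA)R(\lambda)f=f$.
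\end{lem}

\begin{proof}
We claim that $T_n(t+s)=\sum_{i+j=n}T_i(t)T_j(s)$. For $n=0$ this is the Markov property. To pass from $n$ to $n+1$, split the expectation that defines $T_{n+1}(t+s)f$ into two parts. By the induction hypothesis, the event $\{\zeta\leq t\}$ contributes $\sum_{i+j=n}T_{i+1}(t)T_j(s)f$. By the Markov property, the event $\{t<\zeta\leq t+s\}$ contributes $T_0(t)T_{n+1}(s)f$. This proves the claim, and summing over $n$ gives the semigroup law.

By Fubini's theorem and induction, $T_n$ has the Laplace transform $(H_\lambda J)^nG_\lambda$, which proves \eqref{eq.res}. It follows that $u=R(\lambda)f$ satisfies $u=Ju$ and $u=G_\lambda f+H_\lambda u$. Lemma \ref{l.rep}(b) gives the last assertion.
\end{proof}

\begin{prop}\label{p.kernel}
The map $(t,x)\mapsto p_t(x)\in\cM(\Omega)$ is locally H\"older continuous on $(0,\infty)\times\Omega$, and every $p_t(x)$ is absolutely continuous. Let $U$ be a component of $\Omega$.
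\begin{enumerate}[(a)]
\item For compact $K\subset U$ and $0<s<t$, there is a $C$ with $p_s(x)\leq Cp_t(y)$ for all $x,y\in K$.
\item If $x\in U$ and $A\subset U$ has positive Lebesgue measure, then $p_t(x,A)>0$ for all $t>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in C_b(\Omega)$ and
\[
u(t,\cdot)\coloneqq T_\mu(t)R(\lambda)g=R(\lambda)T_\mu(t)g=e^{\lambda t}\int_t^\infty e^{-\lambda s}T_\mu(s)g\,ds .
\]
The last expression shows that $u$ is Lipschitz continuous in $t$, uniformly in $x$, with $\partial_tu=\lambda u-T_\mu(t)g$. The middle expression shows that $\cA u(t,\cdot)=\lambda u(t,\cdot)-T_\mu(t)g$. By (F3), the functions $u(t,\cdot)$ are bounded in every $W^{2,p}_\loc(\Omega)$. Hence (F4) applies to $\lambda u$, which is bounded by $\|g\|_\infty$ and is nonnegative if $g$ is.

By \eqref{eq.approx} and dominated convergence, $\lambda u(t,x)\to T_\mu(t)g(x)$ as $\lambda\to\infty$. So both estimates in (F4) hold for $T_\mu(t)g(x)$, with constants that do not depend on $g$. As $C_b(\Omega)$ determines the norm and the order of $\cM(\Omega)$, we obtain the H\"older continuity and (a).

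If $A$ is a null set, then $R(1)\one_A=0$ by (F2) and \eqref{eq.res}. For $x\in\Omega$, the continuous function $t\mapsto p_t(x,A)$ therefore vanishes. Applying $J$, we get the same for $x\in\bd$.

For (b), suppose that $p_t(x,A)=0$. By (a), $T_0(s)\one_A=0$ for $0<s<t$. The semigroup law for $T_0$ extends this to all $s>0$. Thus $G_1\one_A=0$, and $\one_A=(1-\cA)G_1\one_A=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m1}(a)--(d)]
By absolute continuity, $T_\mu(t)$ acts on $L^\infty(\Omega)$. It is the adjoint of the contraction on $L^1(\Omega)$ that maps $g$ to the density of $\int g(x)p_t(x)\,dx$. So $T_\mu$ is a positive, contractive $*$-semigroup. Its Laplace transform $R(\lambda)$ is a pseudoresolvent, and it is injective by Lemma \ref{l.sg}. Hence it is the resolvent of an operator $A_\mu$, which is the restriction of $\cA$ to the range of $R(\lambda)$. This range is contained in $\hDmax$, and its elements satisfy $u=Ju$. Together with Proposition \ref{p.kernel}, this proves (a) and (c).

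(b) Let $0\leq u\in\hDmax$ and $\lambda u-\cA u=f\geq0$. Then $u\geq Ju$, and Lemma \ref{l.rep}(a) gives $u\geq G_\lambda f+H_\lambda Ju$. Iterating, we find $u\geq R(\lambda)f$ in $\Omega$. Applying $J$ gives the same inequality on $\bd$.

(d) We argue as in \cite[Lemma 6.1]{ku}. Since $\cA\one=0$, we have $\one_{\cl}\in D(A_\mu)$ if and only if $R(1)\one=\one$ on $\cl$. As $t\mapsto T_\mu(t)\one$ decreases, this holds if and only if $T_\mu(t)\one=\one$ for all $t$. Assume that it holds, and let $u\in\hDmax$ satisfy $\cA u=u$ and $|u|\leq1$. Then (b) gives $\one\pm u\geq R(1)\one=\one$, so $u=0$. Thus $1-\cA$ is injective on $\hDmax$, which means that $D(A_\mu)=\hDmax$. The converse holds because $\one_{\cl}\in\hDmax$.
\end{proof}

\section{Asymptotic behavior}\label{s.asympt}

In this section we write $\nu S$ for the action of a kernel operator $S$ on a measure $\nu$. We use the renewal theorem \cite[Chapter XIII]{fe68} in the following form. Let $c_n\geq0$ with $c_1>0$ and $\sum_{n\geq1}c_n\leq1$, and let $u_0=1$ and $u_n=\sum_{i=1}^nc_iu_{n-i}$. Then $u_n\leq1$ and $u_n\to\theta$, where $\theta=(\sum_nnc_n)^{-1}\in[0,1]$ if $\sum_nc_n=1$, and $\theta=0$ otherwise.

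\begin{lem}\label{l.alt}
For every component $U$ of $\Omega$, one of the following holds.
\begin{enumerate}[(i)]
\item $T_\mu(t)\one_K\to0$ pointwise for every compact $K\subset U$.
\item There is an invariant probability measure $\pi$ that is equivalent to Lebesgue measure on a union $E_U\supset U$ of components. For $x\in E_U$, we have $p_t(x,E_U)=1$ for all $t>0$ and $\|p_t(x)-\pi\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\coloneqq T_\mu(1)$, regarded as a kernel operator on $\Omega$. Fix a closed ball $B\subset U$ with center $x_0$, and let $\eta$ be the normalization of $p_{1/2}(x_0)$. By Proposition \ref{p.kernel}, we have $\eta(B)>0$, and there is an $\eps>0$ with $p_1(x)\geq\eps\eta$ for $x\in B$. Put $s\coloneqq\eps\one_B$ and $Qf\coloneqq Sf-\ap{f}{\eta}s$. Then $Q$ is positive and $s\leq\one-Q\one$, so that $h\coloneqq\sum_{i\geq0}Q^is\leq1$.

Let $u_0\coloneqq1$, and for $n\geq1$ let $u_n\coloneqq\ap{S^{n-1}s}{\eta}$ and $c_n\coloneqq\ap{Q^{n-1}s}{\eta}$. From
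\begin{equation}\label{eq.split}
S^n-Q^n=\sum_{i<n}Q^i(S-Q)S^{n-1-i}=\sum_{i<n}S^{n-1-i}(S-Q)Q^i
\end{equation}
we obtain
\begin{equation}\label{eq.split2}
S^ns=\sum_{i=0}^nu_{n-i}\,Q^is,\qquad\eta S^n=\sum_{i=0}^nu_{n-i}\,\eta Q^i .
\end{equation}
Integrating the first identity against $\eta$ gives the renewal equation. As $c_1>0$ and $\sum c_n=\ap{h}{\eta}\leq1$, we have $u_n\to\theta$.

Suppose that $\theta=0$. Then $S^n\one_B\to0$ by \eqref{eq.split2} and dominated convergence. Let $K\subset U$ be compact. By continuity and Proposition \ref{p.kernel}(b), there is a $c>0$ with $T_\mu(r)\one_B\geq c\one_K$ for all $r\in[1,2]$. Hence $cT_\mu(t)\one_K\leq T_\mu(n)\one_B$ whenever $n-t\in[1,2]$, and (i) follows.

Now suppose that $\theta>0$, and put $\pi\coloneqq\theta\sum_{i\geq0}\eta Q^i$. By \eqref{eq.split2} and Fatou's lemma, $\pi(\Omega)\leq1$. On the other hand, $\pi(\Omega)\geq\ap{h}{\pi}=\theta\sum_nnc_n=1$. So $\pi$ is a probability measure and $h=1$ $\pi$-almost everywhere. By \eqref{eq.split2} and dominated convergence, $\eta S^n\to\pi$ in norm. In particular, $\pi S=\pi$.

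Let $\nu\ll\pi$ be a probability measure. By \eqref{eq.split},
\[
\nu S^n-\nu Q^n=\sum_{i<n}\ap{Q^is}{\nu}\,\eta S^{n-1-i}\to\ap{h}{\nu}\,\pi=\pi .
\]
As $\nu S^n$ has mass at most one, it follows that $\nu Q^n\to0$. Thus
\begin{equation}\label{eq.ac}
\nu S^n\to\pi\quad\text{for every probability measure }\nu\ll\pi .
\end{equation}
Let $0<r<1$. The measure $\pi T_\mu(r)$ is $S$-invariant. It is a probability measure, because its mass is at least that of $\pi S$. By Proposition \ref{p.kernel}(a), $p_r(x)\ll p_1(x)$ for all $x\in\Omega$, so $\pi T_\mu(r)\ll\pi S=\pi$. Now \eqref{eq.ac} yields $\pi T_\mu(r)=\pi$, and $\pi$ is invariant.

Let $E_U$ be the union of the components charged by $\pi$. It contains $U$, since $\pi\geq\theta\eta$. By $\pi=\pi S$ and Proposition \ref{p.kernel}, $\pi$ is equivalent to Lebesgue measure on $E_U$. Invariance gives $T_\mu(t)\one_{E_U}=1$ $\pi$-almost everywhere, hence everywhere on $E_U$ by continuity. For $x\in E_U$ we may therefore apply \eqref{eq.ac} to $p_1(x)$. Since $\|p_t(x)-\pi\|$ decreases in $t$, we obtain (ii).
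\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m1}(e) and (f)]
If two of the sets $E_U$ meet, then the corresponding measures coincide, and so do the sets. Let $(E_k,\pi_k)$ be the distinct pairs that occur, and put $\Omega_0\coloneqq\Omega\setminus E$. The functions $T_\mu(t)\one_{E_k}$ increase on $\cl$ to a limit $h_k$. We have $h_k=1$ on $E_k$, $\sum_kh_k\leq1$ and $T_\mu(t)h_k=h_k$. Hence $h_k=R(1)h_k\in\ker A_\mu$.

Let $0\leq\nu\in\cM(\cl)$ and $\nu_t\coloneqq\nu T_\mu(t)$. The measure $\nu_{t+r}|_{E_k}-(\nu_t|_{E_k})T_\mu(r)$ is positive, and its mass is at most $\ap{h_k}{\nu}-\nu_t(E_k)$. Letting $r\to\infty$ and then $t\to\infty$, we find that $\nu_t|_{E_k}\to\ap{h_k}{\nu}\pi_k$ in norm. These measures have mass at most $\ap{h_k}{\nu}$, which is summable in $k$. Hence $\nu_t|_E\to P'\nu$. For compact $K\subset\Omega$, the set $K\cap\Omega_0$ is compact and meets only finitely many components, all of which satisfy (i) of Lemma \ref{l.alt}. This proves \eqref{eq.conv}. If $\nu$ is invariant, then \eqref{eq.conv} gives $\nu=P'\nu=\sum_k\ap{h_k}{\nu}\pi_k$.

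Taking $\nu=\delta_x$, we get pointwise convergence of $T_\mu(t)f$ for $f$ vanishing outside $E\cup K$. The convergence is locally uniform in $\Omega$, because the functions $T_\mu(t)f=T_\mu(1)T_\mu(t-1)f$, $t>1$, are equicontinuous there.

We have $\nu_t(\Omega_0)\to\ap{\lim_tT_\mu(t)\one-P\one}{\nu}$. So if $T_\mu(t)\one\to P\one$, then $\nu_t\to P'\nu$ in norm, and we may replace $E\cup K$ by $\Omega$. Conversely, suppose that $T_\mu(t)f(x)$ converges for all $f$. By Nikodym's convergence theorem, the setwise limit of $p_t(x)$ is a measure. It agrees with $P'\delta_x$ on compact subsets of $\Omega$, so it equals $P'\delta_x$. Thus $T_\mu(t)\one(x)\to P\one(x)$. This proves (e).

If $\Omega$ is connected, then $E=\varnothing$ or $E=E_1=\Omega$. In the second case $\pi=\pi_1$, and $T_\mu(t)f\to\ap{f}{\pi}$ in $\Omega$ for all $f$. For $u\in\ker A_\mu$, we then have $u=\lambda R(\lambda)u\to\ap{u}{\pi}$ in $\Omega$ as $\lambda\to0$. As $h_1=1$ in $\Omega$, this proves (f).
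\end{proof}

\section{Continuity up to the boundary}\label{s.cont}

Condition (N) enters through a maximum principle and a compactness lemma.

\begin{lem}\label{l.max}
Assume {\upshape(N)} and let $\lambda>0$. Let $w:\cl\to[-\infty,\infty)$ be upper semicontinuous, and let $w|_\Omega$ be a continuous function in $W(\Omega)$. Suppose that $\cA w\geq\lambda w$ in $\Omega$, that $w\leq Mw$ on $\bd$, and that $\limsup_{|x|\to\infty}w(x)\leq0$. Then $w\leq0$.
\end{lem}

\begin{proof}
Otherwise $w$ attains a positive maximum on a nonempty closed set $F$. Near a point of $F\cap\Omega$ we would have $\cA w>0$, contradicting the strong maximum principle \cite[Theorem 9.6]{gt}. So $F\subset\bd$. For $z\in F$, the inequality $w(z)\leq Mw(z)$ forces $\mu(z,F)=1$. Then $N^n\one=1$ on $F$ for all $n$, contrary to (N).
\end{proof}

\begin{lem}\label{l.compact}
Assume {\upshape(R), (C)} and {\upshape(N)}, and let $g,\rho\in C_b(\bd)$ with $0\leq\rho\leq1$. Let $u_n\in\hD$ and $C>0$ satisfy
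\[
|u_n|\leq C\ \text{ on }\cl,\qquad|\cA u_n|\leq C\ \text{ on }\Omega\cap B_n,\qquad u_n=g+\rho Mu_n\ \text{ on }\bd\cap B_n .
\]
Then a subsequence converges, locally uniformly on $\cl$ and weakly in every $W^{2,p}_\loc(\Omega)$, to some $u\in\cD$ with $u=g+\rho Mu$ on $\bd$. In particular, every $u\in\hD$ with $u=g+\rho Mu$ on $\bd$ belongs to $\cD$.
\end{lem}

\begin{proof}
By (F3), we may assume that $(u_n)$ converges locally uniformly in $\Omega$ and weakly in every $W^{2,p}_\loc(\Omega)$. Let $v_m$ be the upper semicontinuous envelope of $\sup_{n\geq m}u_n$ on $\cl$, and put $\overline u\coloneqq\inf_mv_m$. Thus $\overline u(x)$ is the largest limit of sequences $u_{n_k}(x_k)$ with $n_k\to\infty$ and $x_k\to x$. Define $\underline u$ symmetrically. Then $\omega\coloneqq\overline u-\underline u$ is bounded and nonnegative, and it vanishes in $\Omega$.

Let $z\in\bd$. By (R) and Lemma \ref{l.bdry}(a), we have for every $\eps>0$
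\[
\overline u(z)\leq\limsup_{n\to\infty}\ \sup_{\bd\cap B_\eps(z)}u_n+C\eps .
\]
So there are $n_k\to\infty$ and \emph{boundary} points $z_k\to z$ with $u_{n_k}(z_k)\to\overline u(z)$. By (C) and the portmanteau theorem, we have for every $m$
\[
\limsup_k\ap{u_{n_k}}{\mu(z_k)}\leq\limsup_k\ap{v_m}{\mu(z_k)}\leq\ap{v_m}{\mu(z)} .
\]
Letting $m\to\infty$, we obtain $\overline u\leq g+\rho M\overline u$ on $\bd$. In the same way, $\underline u\geq g+\rho M\underline u$. Therefore $\omega\leq M\omega=N\omega$ on $\bd$, and $\omega\leq\|\omega\|_\infty N^n\one\to0$.

It follows that $u\coloneqq\overline u=\underline u$ is continuous on $\cl$, that $u_n\to u$ locally uniformly, and that $u=g+\rho Mu$. Weak convergence gives $|\cA u|\leq C$. For the last assertion, take a constant sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m2}(a)]
Lemma \ref{l.compact} gives $\hDmax=\Dmax$. In particular, $R(\lambda)$ takes values in $C_b(\cl)$.

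Let $\|f\|_\infty\leq1$ and $t_0>0$, and let $L\subset\Omega$ be compact. By Proposition \ref{p.kernel}, the quantity $\omega_L(h)\coloneqq\sup_{x\in L}\|p_{t_0+h}(x)-p_{t_0}(x)\|$ tends to $0$ as $h\downarrow0$. For $t\geq2t_0$ and $0<s<t_0$,
\[
T_\mu(t+h)f-T_\mu(t)f=T_\mu(s)\big[T_\mu(t_0+h)-T_\mu(t_0)\big]T_\mu(t-s-t_0)f .
\]
The modulus of the right-hand side is at most $\omega_L(h)+2T_\mu(s)\one_{\Omega\setminus L}$. Averaging over $s$, we obtain
\[
|T_\mu(t+h)f-T_\mu(t)f|\leq\omega_L(h)+2t_0^{-1}e^{t_0}R(1)\one_{\Omega\setminus L}\quad\text{on }\cl .
\]
By Dini's theorem, the last term tends to $0$ locally uniformly on $\cl$ as $L$ exhausts $\Omega$. So $t\mapsto T_\mu(t)f$ is continuous for locally uniform convergence on $\cl$. Consequently, $T_\mu(t)f$ is the locally uniform limit, as $\lambda\to\infty$, of the continuous functions $\lambda R(\lambda)T_\mu(t)f$. This proves joint continuity. The boundary condition holds because $T_\mu(t)f=JT_\mu(t)f$.

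Now let $K\subset\cl$ be compact, and let $\nu_t$ and $\Omega_0$ be as in Section \ref{s.asympt}. By Dini's theorem, there is a compact $L\subset\Omega_0$ with $T_\mu(1)\one_{\Omega_0\setminus L}\leq\frac12$ on $K$. No mass passes from $E$ to $\Omega_0$. Therefore $\nu_t(\Omega_0)$ decreases, and
\[
\tfrac12\nu_t(K\cap\Omega_0)\leq\nu_t(\Omega_0)-\nu_{t+1}(\Omega_0)+\nu_{t+1}(L)\to0 .
\]
So \eqref{eq.conv} holds for $K$. Finally, suppose that $\|f\|_\infty\leq1$ and that $T_\mu(t)f\to Pf$ locally uniformly in $\Omega$. Since $T_\mu(1)Pf=Pf$, we have for every compact $L\subset\Omega$
\[
|T_\mu(t+1)f-Pf|\leq\sup_L|T_\mu(t)f-Pf|+2T_\mu(1)\one_{\Omega\setminus L}\quad\text{on }\cl .
\]
By Dini's theorem once more, the convergence is locally uniform on $\cl$.
\end{proof}

\section{Classical solvability of the elliptic equation}\label{s.ell}

We begin with the sufficiency of our conditions.

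\begin{prop}\label{p.suff}
Conditions {\upshape(R), (C)} and {\upshape(N)} imply {\upshape(W1)} and {\upshape(W2)}.
\end{prop}

\begin{proof}
Property (W1) holds with $D=D(A_\mu)$, by Theorems \ref{t.m1}(a) and \ref{t.m2}(a).

For (W2), we may assume that $g\geq0$. Consider the sub-Markovian kernel operator $\Pi\coloneqq MH_1$ on $\bd$. It preserves $C_b(\bd)$, by (C) and Lemma \ref{l.compact} with $\rho=0$. Since $H_1\one<1$ in $\Omega$, the equality $\Pi^{n+1}\one(z)=1$ forces $\mu(z)$ to be a probability measure carried by $\{\Pi^n\one=1\}\subset\bd$. By induction, $\Pi^n\one(z)=1$ implies $N^n\one(z)=1$. Hence, by (N), the open sets $\{\Pi^n\one<1\}$ increase to $\bd$.

As $g$ has compact support, we have $g\leq C(\one-\Pi^n\one)$ for some $C$ and $n$. Telescoping shows that $\varphi\coloneqq\sum_{k\geq0}\Pi^kg\leq Cn$. The function $u\coloneqq H_1\varphi\in\hD$ satisfies $u=g+Mu$ on $\bd$, and it belongs to $\cD$ by Lemma \ref{l.compact}.
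\end{proof}

We turn to necessity. Assume (W1) and (N). For $f\in C_b(\Omega)$, let $u_\lambda\in D$ be the solution of $(\lambda-\cA)u_\lambda=\lambda f$. Then $|u_\lambda|\leq\|f\|_\infty$ and $u_\lambda=Ju_\lambda$. So \eqref{eq.approx} gives
\begin{equation}\label{eq.toJ}
u_\lambda\to Jf\quad\text{boundedly and pointwise on $\cl$ as }\lambda\to\infty .
\end{equation}

\begin{lem}\label{l.sep}
Assume {\upshape(W1), (W2)} and {\upshape(N)}. If $\nu\in\cM(\cl)$ annihilates the space $\cD_c\coloneqq\{u\in\cD:u-Mu\in C_c(\bd)\}$, then $\nu=0$.
\end{lem}

\begin{proof}
By \eqref{eq.toJ}, we have $\ap{Jf}{\nu}=0$ for all $f\in C_b(\Omega)$. Let $0\leq g\in C_c(\bd)$, and choose $u\in\cD$ with $u-Mu=g$. Then $\nu$ annihilates $u-Ju$. This bounded function vanishes in $\Omega$, and by \eqref{eq.tele} and (N) it equals $\sum_kN^kg$ on $\bd$.

Let $\nu^\pm$ be the positive and negative parts of $\nu|_{\bd}$, and put $m^\pm\coloneqq\sum_k\nu^\pm N^k$. We have just seen that $\ap{g}{m^+}=\ap{g}{m^-}<\infty$. So $m^+$ and $m^-$ are the same Radon measure. From $m^\pm=\nu^\pm+m^\pm N$ we infer that $\nu^+=\nu^-$, that is, $\nu|_{\bd}=0$. Thus $\ap{f}{\nu|_\Omega}=\ap{Jf}{\nu}=0$ for all $f\in C_b(\Omega)$, and $\nu=0$.
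\end{proof}

\begin{lem}\label{l.reg}
Assume {\upshape(W1)} and {\upshape(N)}. If {\upshape(W2)} holds, or if the coefficients are bounded on bounded subsets of $\Omega$, then {\upshape(R)} holds.
\end{lem}

\begin{proof}
Given a closed ball $B$, call $q\in C(\cl)\cap W(\Omega)$ \emph{admissible} if $\cA q$ is bounded on $\Omega\cap B$. The admissible functions are dense in $C(\cl\cap B)$. In the first case this follows from Lemma \ref{l.sep} and the Hahn--Banach theorem. In the second case, polynomials are admissible.

Fix $z\in\bd$ and $\eps,\delta>0$. The functional $f\mapsto Jf(z)$ is a finite measure on $\Omega$, and $z\notin\Omega$. So there are $r\in(0,\eps)$ and $f\in C_b(\Omega)$ with $\one_{B_r(z)}\leq f\leq1$ and $Jf(z)<\delta$. By \eqref{eq.toJ}, $u_\lambda(z)<\delta$ for large $\lambda$. Let $\sigma$ be the exit time from $B\coloneqq B_r(z)$. As $u_\lambda\geq0$, Lemma \ref{l.rep}(a) gives
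\[
u_\lambda(x)\geq\lambda G_\lambda f(x)\geq\tfrac12\,\PP_x(\zeta\wedge\sigma>1/\lambda).
\]
Since $u_\lambda$ is continuous at $z$, we get $\limsup_{x\to z}\PP_x(\zeta\wedge\sigma>1/\lambda)\leq2\delta$.

Next, apply \eqref{eq.short} with an admissible $q$ that differs from $|\cdot-z|^2$ by at most $\delta r^2$ on $\cl\cap\overline B$. For large $\lambda$, it yields $\limsup_{x\to z}\PP_x(\sigma\leq1/\lambda)\leq3\delta$. Fix $\lambda\geq1/\eps$ for which both estimates hold. The event $\Lambda\coloneqq\{\zeta\leq1/\lambda,\ \sigma=\infty\}$ then satisfies $\liminf_{x\to z}\PP_x(\Lambda)\geq1-5\delta$.

For admissible $q$, the local martingale $q(X_t)-\int_0^t\cA q(X_s)\,ds$, stopped at $\sigma\wedge\lambda^{-1}$, is bounded. So $q(X_t)$ converges as $t\uparrow\zeta$, almost surely on $\Lambda$. Approximating the coordinate functions uniformly on $\cl\cap\overline B$, we see that $X_t$ itself converges almost surely on $\Lambda$. The limit lies in $\bd$, because $X_{\tau_n}\notin U_n$. Thus $\Lambda\subset\Gamma_\eps(z)$ up to a null set. As $\delta$ was arbitrary, $z$ is regular.
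\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m3}]
(b) In view of Proposition \ref{p.suff} and Lemma \ref{l.reg}, it remains to deduce (C) from (W1) and (W2). Let $z_n\to z$ in $\bd$. By Prokhorov's theorem, every subsequence of $(\mu(z_n))$ has a subsequence that converges weakly, say to $\mu_*$. For $u\in\cD_c$ the function $Mu$ is continuous, so $\ap{u}{\mu_*-\mu(z)}=0$. Lemma \ref{l.sep} gives $\mu_*=\mu(z)$.

(c) The first assertion is contained in Lemma \ref{l.reg}. In the situation of the second, $N=0$, and it remains to deduce (C) from (W1). The limit $\mu_*$ from the proof of (b) is now carried by $\Omega$, as is $\mu(z)$. Their difference annihilates $\Dmax$. By \eqref{eq.toJ} it annihilates $C_b(\Omega)$, so it vanishes.

(a) Assume (R), (C) and (N). By Proposition \ref{p.suff}, there is a $w\in\cD$ with $w-Mw=g$. Then $w+R(\lambda)(f-\lambda w+\cA w)$ solves \eqref{eq.ell}.

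Conversely, let \eqref{eq.ell} be solvable for all data. Then (W2) holds. Taking $g=\one$ in \eqref{eq.tele}, we get $\sum_kN^k\one\leq3\|u\|_\infty$, which implies (N). For $\kappa>0$ and $u\in\Dmax$, apply Lemma \ref{l.max} to $-u$ and to $\pm u-\kappa^{-1}\|\kappa u-\cA u\|_\infty$. It shows that $\kappa u-\cA u\geq0$ implies $u\geq0$, and that $\|\kappa u\|_\infty\leq\|\kappa u-\cA u\|_\infty$. So $\cA|_{\Dmax}$ is dissipative. As $\kappa-\cA$ maps $\Dmax$ onto $L^\infty(\Omega)$ for $\kappa=\lambda$, it does so for all $\kappa>0$, see \cite[Proposition II.3.14]{en00}. Thus (W1) holds. Since $\cl$ is compact, (b) applies and gives (R) and (C).
\end{proof}

\begin{rem}\label{r.kunze}
Assume the hypotheses of \cite[Theorem 1.3]{ku}. Then (C) holds and $N=0$. The Dirichlet problem for $\lambda-\cA$ is solvable on the sets $\Omega\cap B_n$, by \cite[Proposition 3.3]{akk16} and \cite[Section 5]{ku}. Theorem \ref{t.m3}(a) with $\mu=0$ shows that these sets satisfy (R). Regularity of a point is a local property, so $\Omega$ satisfies (R) as well. By minimality, our $A_\mu$ is the operator constructed in \cite{ku}.

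If $\ker A_\mu$ is spanned by $\one$, there is at most one $h_k$, and it equals $\one$. If it exists, then $T_\mu(t)\one=\one=P\one$. Thus Theorems \ref{t.m1} and \ref{t.m2}(a) contain all parts of \cite[Theorem 1.3]{ku}.
\end{rem}

\section{Lyapunov functions}\label{s.lyap}

Throughout this section we assume (R), (C) and (N). Both converses in Theorem \ref{t.m2} rest on the following construction.

\begin{prop}\label{p.khas}
Let $0\leq c\in L^\infty(\Omega)$. Suppose that $u=0$ is the only $u\in\Dmax$ with $0\leq u\leq1$ and $\cA u=cu$. Then there is a Lyapunov function $V\in C(\cl)$ with $\cA V\leq cV$.
\end{prop}

\begin{proof}
Let $\mathscr V_r$ be the set of all $v\in\cD$ with $0\leq v\leq1$ that satisfy $\cA v\leq cv$ in $\Omega$ and $Mv\leq v$ on $\bd$, with equality in both relations inside $B_r$.

\emph{Step 1. For $r<r'$, there is a $v\in\mathscr V_r$ with $v\geq\frac12$ on $\cl\cap\{r+1\leq|x|\leq r'+1\}$.}
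Choose a continuous $\chi$ with $0\leq\chi\leq1$, $\chi=0$ on $B_r$ and $\chi=1$ outside $B_{r+1}$. For $k>0$ and $\lambda\coloneqq k+\|c\|_\infty$, put
\[
\Phi v\coloneqq G_\lambda\big((\lambda-c-k\chi)v+k\chi\big)+H_\lambda\big(\chi+(1-\chi)Mv\big).
\]
The map $\Phi$ is monotone on $B_b(\cl)$, with $\Phi0\geq0$ and $\Phi\one\leq1$. So the iterates $\Phi^n0$ increase to a fixed point $v$ with $0\leq v\leq1$. By Lemma \ref{l.rep}(b), we have $v\in\hD$ and
\[
cv-\cA v=k\chi(1-v)\ \text{ in }\Omega,\qquad v=\chi+(1-\chi)Mv\ \text{ on }\bd .
\]
Lemma \ref{l.compact} gives $v\in\cD$, and hence $v\in\mathscr V_r$. Moreover, $v\geq\Phi0\geq\frac k\lambda(\lambda G_\lambda\chi+H_\lambda\chi)$. By Lemma \ref{l.bdry}(b), a large $k$ has the required effect.

\emph{Step 2. As $r\to\infty$, we have $\sup_{v\in\mathscr V_r}v\to0$ locally uniformly on $\cl$.}
Let $v_n\in\mathscr V_n$. By Lemma \ref{l.compact}, every subsequence has a subsequence that converges locally uniformly on $\cl$ to some $u\in\Dmax$ with $0\leq u\leq1$ and $\cA u=cu$. By assumption, $u=0$. As $\mathscr V_r$ decreases in $r$, the claim follows.

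\emph{Step 3.} Choose strictly increasing radii $r_j\geq j$ such that every element of $\mathscr V_{r_j}$ is at most $4^{-j}$ on $\cl\cap B_j$. Let $v_j$ be given by Step 1 for $r=r_j$ and $r'=r_{j+1}$, and put $V\coloneqq\sum_j2^jv_j$. The series converges locally uniformly on $\cl$. Since $|\cA v_j|\leq4^{-j}\|c\|_\infty$ on $\Omega\cap B_j$, it also converges in every $W^{2,p}_\loc(\Omega)$, by (F3). Hence $\cA V\leq cV$, and $MV\leq V$ by monotone convergence. Finally, $V\geq2^{j-1}$ on $\{r_j+1\leq|x|\leq r_{j+1}+1\}$, so $V$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m2}(b)]
We have $D(A_\mu)=\Dmax$ if and only if $\lambda-\cA$ is injective on $\Dmax$. If it is, then Proposition \ref{p.khas} with $c=\lambda$ provides $V$. Conversely, let $V$ be given, and let $u\in\Dmax$ satisfy $\cA u=\lambda u$. Lemma \ref{l.max} gives $\pm u\leq\eps V$ for every $\eps>0$. So $u$ vanishes in $\Omega$, and hence on $\cl$.
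\end{proof}

\begin{proof}[Proof of Theorem \ref{t.m2}(c)]
Clearly, (iii) implies (ii).

(ii) $\Rightarrow$ (i). The Lyapunov function $V+C$ satisfies $\cA(V+C)\leq V+C$. So $D(A_\mu)=\Dmax$ by part (b), and therefore $\lambda R(\lambda)\one=\one$. Lemma \ref{l.max} applies to $R(\lambda)(\one-C\one_K)-V$ and yields
\[
C\lambda R(\lambda)\one_K\geq1-\lambda V .
\]
Letting $\lambda\to0$, we see that $T_\mu(t)\one_K$ does not tend to $0$. By Theorems \ref{t.m1}(f) and \ref{t.m2}(a), there is an invariant probability measure.

(i) $\Rightarrow$ (iii). Let $\pi$ be the invariant probability measure. By Lemma \ref{l.alt}, it is equivalent to Lebesgue measure on $\Omega$, and $T_\mu(t)\one=\one$ in $\Omega$. We have $M_\Omega\one=\one-N\one$, so (N) gives $J\one=\one$. Thus $T_\mu(t)\one=\one$ on $\cl$, and $D(A_\mu)=\Dmax$. Invariance gives $\ap{\lambda R(\lambda)f}{\pi}=\ap{f}{\pi}$, and hence
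\begin{equation}\label{eq.inv}
\ap{\cA u}{\pi}=0\quad\text{for all }u\in\Dmax .
\end{equation}

Fix a closed ball $B\subset\Omega$ and put $c\coloneqq\one_B$. Let $0\leq u\in\Dmax$ satisfy $\cA u=cu$. Then $cu=0$ by \eqref{eq.inv}. So $u\in\ker A_\mu$ is constant and vanishes on $B$, that is, $u=0$. Proposition \ref{p.khas} now provides a Lyapunov function $V_1$ with $\cA V_1\leq cV_1$.

Choose a $\pi$-integrable function $0\leq F\in C(\cl)$ with $F(x)\to\infty$ as $|x|\to\infty$, and put
\[
v_n\coloneqq\sum_{k=0}^\infty\big[R(1+\tfrac1n)(1-c)\big]^kR(1+\tfrac1n)(F\wedge n).
\]
The series converges in norm, and $0\leq v_n\leq v_{n+1}$. We have $v_n=R(1+\frac1n)\big((1-c)v_n+F\wedge n\big)$. Hence $v_n\in\Dmax$ and $(c+\frac1n-\cA)v_n=F\wedge n$. By \eqref{eq.inv},
\[
\pi(B)\inf_Bv_n\leq\ap{cv_n}{\pi}\leq\ap{F}{\pi}.
\]
As $\Omega$ is connected, the elliptic Harnack inequality with right-hand side \cite[Theorems 9.20 and 9.22]{gt} bounds the $v_n$ on compact subsets of $\Omega$, uniformly in $n$.

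The function $V_2\coloneqq\sup_nv_n$ is lower semicontinuous on $\cl$. By (F3), it belongs to $W(\Omega)$ and satisfies $\cA V_2=cV_2-F$. By monotone convergence, $MV_2=V_2$ on $\bd$. So $V\coloneqq V_1+V_2$ is a Lyapunov function with $\cA V\leq\one_BV-F$, which proves (iii).
\end{proof}

\section{Examples}\label{s.ex}

We first describe some situations that lie outside the scope of \cite{ku}.

\begin{example}
\begin{enumerate}[(a)]
\item Let $d\geq2$, $\Omega=B_1\setminus\{0\}$ and $\cA=\Delta$. The origin is not regular. Theorem \ref{t.m1} applies to every $\mu$. By Theorem \ref{t.m3}(c), however, (W1) fails for every $\mu$ that satisfies (N). So the passage from $\Dmax$ to $\hDmax$ cannot be avoided.
\item Let $\Omega$ be bounded, assume (R), and let $\mu(z)=\delta_{\phi(z)}$ with a Borel map $\phi:\bd\to\cl$. By Theorem \ref{t.m3}(a), problem \eqref{eq.ell} is classically solvable for all data if and only if $\phi$ is continuous and every orbit $z,\phi(z),\phi(\phi(z)),\ldots$ reaches $\Omega$.
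\item Let $\Omega=(0,\infty)$ and $\cA u=x^\alpha u''$ with $\alpha<2$. The coefficient degenerates at $0$ if $\alpha>0$ and explodes if $\alpha<0$. For $0<\gamma<\min\{1,2-\alpha\}$, we have $\cA x^\gamma\leq-\kappa$ on $(0,1)$ with $\kappa=\gamma(1-\gamma)$. Let $x<\eps<1$. By (F2), the expected exit time from $(0,\eps)$ is at most $x^\gamma/\kappa$, and the probability of leaving through $\eps$ is at most $(x/\eps)^\gamma$. So (R) holds, and Theorem \ref{t.m2} applies whenever $\mu(0,\{0\})<1$.
\end{enumerate}
\end{example}

Our last example is the Ornstein--Uhlenbeck operator on an exterior domain. For it, \cite[Corollary 9.3]{ku} gives an invariant measure if the $\mu(z)$ have bounded second moments. Theorem \ref{t.m2}(c) shows that the right moment is the logarithmic one.

\begin{example}
Let $d\geq2$, $\Omega=\{|x|>1\}$ and $\cA=\Delta-x\cdot\nabla$. Let $\mu$ be a weakly continuous family of probability measures on $\Omega$, and put $L(z)\coloneqq\int\log|x|\,\mu(z,dx)$. We claim that an invariant probability measure exists if $L$ is bounded, and that none exists if $L\equiv\infty$. In particular, if $\mu(z)$ does not depend on $z$, then finiteness of the logarithmic moment is necessary and sufficient.

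Note that $\cA\log|x|=(d-2)|x|^{-2}-1$. Suppose that $L$ is bounded. By Dini's theorem, there is a $\psi\in C_c^\infty(\R^d)$ with $0\leq\psi\leq1$, $\psi=1$ on $\bd$ and $M\psi\leq\frac12$. Then $V\coloneqq2\log|x|+4(\sup L)\psi$ satisfies (ii) of Theorem \ref{t.m2}(c).

Now suppose that $L\equiv\infty$ and that some $V$ satisfies (ii). There is an $r>1$ such that, for every $\eps>0$, the function $w\coloneqq V-\frac12\log|x|+\eps|x|^2$ satisfies $\cA w<0$ on $\{|x|>r\}$. As $w$ tends to infinity, its minimum over $\{|x|\geq r\}$ is attained on $\{|x|=r\}$. Letting $\eps\to0$, we get $V(x)\geq\frac12\log(|x|/r)$ for $|x|\geq r$. Therefore $V\geq MV=\infty$ on $\bd$. By lower semicontinuity, $V(X_{\tau_n})\to\infty$ on $\Gamma$. But (F2) gives $\EE_xV(X_{1\wedge\tau_n})\leq V(x)+C$, while $\PP_x(\Gamma,\ \zeta\leq1)>0$ for $x$ near $\bd$. This contradicts Fatou's lemma.
\end{example}

\begin{thebibliography}{99}

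\bibitem{akk16} W.~Arendt, S.~Kunkel and M.~Kunze, \emph{Diffusion with nonlocal boundary conditions}, J. Funct. Anal. 270 (2016), 2483--2507.

\bibitem{bp87} G.~Barles and B.~Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{bap09} I.~Ben-Ari and R.~G. Pinsky, \emph{Ergodic behavior of diffusions with random jumps from the boundary}, Stochastic Process. Appl. 119 (2009), 864--881.

\bibitem{bdgk} C.~Budde, A.~Dobrick, J.~Gl\"uck and M.~Kunze, \emph{A monotone convergence theorem for strong Feller semigroups}, arXiv:2204.02305.

\bibitem{en00} K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{fe54} W.~Feller, \emph{Diffusion processes in one dimension}, Trans. Amer. Math. Soc. 77 (1954), 1--31.

\bibitem{fe68} W.~Feller, \emph{An introduction to probability theory and its applications}, Vol.~I, 3rd ed., Wiley, 1968.

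\bibitem{gs01} E.~I. Galakhov and A.~L. Skubachevski\u{\i}, \emph{On Feller semigroups generated by elliptic operators with integro-differential boundary conditions}, J. Differential Equations 176 (2001), 315--355.

\bibitem{ggk} M.~Gerlach, J.~Gl\"uck and M.~Kunze, \emph{Stability of transition semigroups and applications to parabolic equations}, arXiv:2005.01430.

\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{gk02} I.~Grigorescu and M.~Kang, \emph{Brownian motion on the figure eight}, J. Theoret. Probab. 15 (2002), 817--844.

\bibitem{gur} P.~Gurevich, \emph{Bounded perturbations of two-dimensional diffusion processes with nonlocal conditions near the boundary}, arXiv:1405.0376.

\bibitem{inw66} N.~Ikeda, M.~Nagasawa and S.~Watanabe, \emph{A construction of Markov processes by piecing out}, Proc. Japan Acad. 42 (1966), 370--375.

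\bibitem{kr80} N.~V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem{ks80} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981), 151--164.

\bibitem{ku} M.~C. Kunze, \emph{Diffusion with nonlocal Dirichlet boundary conditions on unbounded domains}, arXiv:1810.04474.

\bibitem{mv13} L.~Mari and D.~Valtorta, \emph{On the equivalence of stochastic completeness and Liouville and Khas'minskii conditions in linear and nonlinear settings}, Trans. Amer. Math. Soc. 365 (2013), 4699--4727.

\bibitem{mpw02} G.~Metafune, D.~Pallara and M.~Wacker, \emph{Feller semigroups on $\R^N$}, Semigroup Forum 65 (2002), 159--205.

\bibitem{mt93} S.~P. Meyn and R.~L. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

\bibitem{nu78} E.~Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete 43 (1978), 309--318.

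\bibitem{pr16} K.~Pich\'or and R.~Rudnicki, \emph{Asymptotic decomposition of substochastic operators and semigroups}, J. Math. Anal. Appl. 436 (2016), 305--321.

\bibitem{pi95} R.~G. Pinsky, \emph{Positive harmonic functions and diffusion}, Cambridge University Press, 1995.

\bibitem{sv79} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\end{thebibliography}

\end{document}
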